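\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title{Set-Theoretic Complete Intersections and Rational Normal Scrolls
without Lefschetz Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent B\u adescu and Valla showed that a smooth rational normal scroll of
dimension $\geq 2$ in $\PP^N$ has arithmetic rank $N-2$. We give an elementary
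proof which is the same in all characteristics (Theorem 2). One explicit \v Cech
cocycle replaces the Lefschetz theorems for singular and \'etale cohomology. We
also obtain their necessary conditions for set-theoretic complete intersections
by counting sections, and correct one of these conditions (Theorem 1).
\end{abstract}

\section*{Introduction}

We shall be concerned with the following invariant.

\medskip

\noindent{\bf Definition.} The {\em arithmetic rank} $\ara(Y)$ of a closed
subvariety $Y\subseteq\PP^n$ is the least number of forms whose common zero set
is $Y$. When it equals the codimension, $Y$ is called a {\em set-theoretic
complete intersection}.

\medskip

The paper \cite{BV} of B\u adescu and Valla contains two main theorems, and we
reprove both. Sections 1--3 deal with the first. Section 4 deals with the second,
on scrolls, and can be read on its own.

\begin{introthm}\label{one}
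Let $Y\subseteq\PP^n$ be an irreducible subvariety of dimension $d\geq 2$ over an
algebraically closed field $k$ of characteristic $p\geq0$, and let
$\alpha\colon\Pic(\PP^n)\to\Pic(Y)$ be the restriction map. Suppose that $Y$ is a
set-theoretic complete intersection. Then:
\begin{enumerate}
\item[\em i)] Every connected finite \'etale cover of $Y$ is trivial.
\item[\em ii)] If $p=0$ and $Y$ is normal, then $H^1(\OO_Y)=0$.
\item[\em iii)] If $p>0$, $Y$ is normal and $\underline{\Pic}^0_Y$ is reduced,
then $H^1(\OO_Y)=0$.
\item[\em iv)] The map $\alpha$ is injective, and $\Coker(\alpha)$ has no
$s$-torsion for any integer $s$ invertible in $k$.
\item[\em v)] $\OO_Y(1)$ is not an $s$-th power for any $s\geq2$ invertible in $k$.
\item[\em vi)] Let $d\geq3$. For $p=0$, the map $\alpha$ is bijective if and only
if $H^1(\OO_Y)=0$; in particular it is so for normal $Y$. For $p>0$ and $Y$
nonsingular, $\Coker(\alpha)$ is a finite $p$-group.
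\end{enumerate}
\end{introthm}

This is Theorem 1 of \cite{BV}, with one difference. There, part vi) is asserted
for $p=0$ without the condition $H^1(\OO_Y)=0$, but the proof appeals to ii),
which assumes normality. Section 3 shows that the unconditional assertion is false.

The proof in \cite{BV} rests on the effective Lefschetz condition and on the
theorems of \cite{SGA2} for $\pi_1$ and $\Pic$. We use instead Taylor's formula
and a count of sections on the formal neighbourhood of $Y$, so that neither
algebraization nor purity of the branch locus is needed. Counts of this kind go
back to Hartshorne \cite{Ha1}, and Napier and Ramachandran \cite{NR} used them to
bound degrees of covers. In passing from the formal neighbourhood to ii)--v) we
follow \cite{BV}.

Now let $d\geq2$ and $n_1,\dots,n_d\geq1$, and put $N=\sum n_i+d-1$. The rational
normal scroll $S=S_{n_1,\dots,n_d}$ is
$\PP(\OO_{\PP^1}(n_1)\oplus\dots\oplus\OO_{\PP^1}(n_d))$, embedded in $\PP^N$ by
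its tautological line bundle.

\begin{introthm}\label{two}
In every characteristic, $\ara(S)=N-2$. Hence $S$ is a set-theoretic complete
intersection exactly when $d=2$.
\end{introthm}

The case $d=2$ is due to Verdi, after work of Valla and Robbiano--Valla (see
\cite{BV}), and the case $n_1=\dots=n_d=1$ to Bruns and Schw\"anzl \cite{BS}.

Our main simplification concerns the inequality $\ara(S)\geq N-2$. In \cite{BV}
it comes from the Sommese--Lazarsfeld theorem if $p=0$, and from Artin's vanishing
theorem and results of Lyubeznik if $p>0$. Local cohomology yields only the
codimension when $p>0$ (see \cite{BCMM}), and \'etale cohomology has remained the
standard tool for such bounds \cite{BS,JPSW,BPW}. We need only the
Nullstellensatz, the \v Cech complex of the coordinates, flatness of completion
and the logarithmic series.

I have not found this argument in the literature, but its ingredients have
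precedents. The closest is Kenkel's description \cite{Ke}, by truncated logarithms,
of local cohomology classes on thickenings of $S_{1,1,1}$ in characteristic zero.
First-order obstructions to extending line bundles were exploited in \cite{EGPS},
and the rings we use describe a closed tube in the sense of Berthelot \cite{Be}.

For the inequality $\ara(S)\leq N-2$ we keep, up to exponents, the equations of
\cite{BV}, which incorporate those of \cite{RV} for rational normal curves. Here
the gain is a short verification, with no Gr\"obner bases, no formula for the
``bridges'' of \cite{BV}, and no Pl\"ucker relations.

Throughout, $k$ is algebraically closed of characteristic $p\geq0$, and varieties
are reduced.

\section{Preliminary facts}

The following standard results are needed only for Theorem \ref{one}.

\begin{fact}[\cite{Ha2}, II.8.21A, III.5.2, III.7.6, Exercise III.5.5]\label{ci}
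Let $Y_0\subset\PP^n$ be a subscheme of dimension $d=n-r\geq2$ whose ideal sheaf
$\mathscr J$ is generated by $r\geq1$ forms of degree $e$. Then
$H^i(\OO_{Y_0}(t))=0$ for $0<i<d$ and all $t$, and
$$\mathscr J^j/\mathscr J^{j+1}\cong\OO_{Y_0}(-ej)^{\oplus b_j},\qquad
b_j=\binom{j+r-1}{r-1}.$$
For a vector bundle $F$ on $Y_0$, Serre vanishing and duality give $H^0(F(t))=0$
for $t\ll0$ and $H^1(F(t))=0$ for $|t|\gg0$.
\end{fact}

\begin{fact}[\cite{Kl1}, Chapter I]\label{hilb}
If $F$ has rank $\gamma$, then
$h^0(F(t))=\gamma\,h^0(\OO_{Y_0}(t))+O(t^{d-1})$ as $t\to\infty$. If
$F=L\oplus L^{-1}$ with $L$ invertible, the error is $O(t^{d-2})$, because
$\chi(L^{\otimes a}(t))$ is a polynomial of total degree $\leq d$ in $(a,t)$.
\end{fact}

\begin{fact}[\cite{Kl2}, Sections 5 and 6]\label{pic}
For an irreducible projective variety $Y$, the group scheme
$\underline{\Pic}^0_Y$ has tangent space $H^1(\OO_Y)$. It is reduced if $p=0$ or
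if $H^2(\OO_Y)=0$, and it is proper if $Y$ is normal. The group
$\Pic(Y)/\Pic^0(Y)$ is finitely generated.
\end{fact}

\section{Necessary conditions by counting sections}

Let $Y$ be as in Theorem \ref{one}. Viewing $\PP^n$ as a hyperplane of
$\PP^{n+1}$ if necessary, we may suppose $r=n-d\geq1$. Taking powers of the
equations, we have $Y=(Y_0)_{\rm red}$ with $Y_0$ as in Fact \ref{ci}. Let $Y_j$
be the subscheme defined by $\mathscr J^{j+1}$, let $\fX=\varinjlim Y_j$ be the
formal completion of $\PP^n$ along $Y$, and put $R=k[T_0,\dots,T_n]$.

\begin{lemma}\label{count}
Let $E$ be a vector bundle of rank $\gamma$ on $\fX$. Then $H^0(E(m))=0$ for
$m\ll0$, and
$$h^0(E(m))=\gamma\,h^0(\OO_\fX(m))+O(m^{n-1})\qquad(m\to\infty).$$
If $E=L\oplus L^{-1}$ with $L$ invertible, the error is $O(m^{n-2})$.
\end{lemma}

\begin{proof}
Put $E_j=E|Y_j$ and $E_{-1}=0$. The exact sequences
$$0\to E_0(m-ej)^{\oplus b_j}\to E_j(m)\to E_{j-1}(m)\to0$$
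and Fact \ref{ci} give the first assertion. They also show that $H^0(E_j(m))$
stabilizes for large $j$, and that $h^0(E(m))$ differs from
$\sum_jb_j\,h^0(E_0(m-ej))$ by at most $\sum_jb_j\,h^1(E_0(m-ej))$.

In the second sum only terms with $|m-ej|$ bounded occur, so this sum is
$O(m^{r-1})$, and $r-1\leq n-3$. In the first sum only terms with $j=O(m)$ occur,
and for them $b_j=O(m^{r-1})$. Compare it term by term with the same sum for
$\OO_\fX$, using Fact \ref{hilb} and $r+d=n$.
\end{proof}

Let $\fZ\to\fX$ be a connected finite \'etale cover, possibly the identity. The
completed local rings of $\fZ$ at closed points are those of $\PP^n$. So the rings
of its connected affine open subsets are regular domains, and they embed in these
local rings. As $\fZ$ is connected, a nonzero section of a line bundle on $\fZ$
has nonzero Taylor series at every closed point. In particular, products of
nonzero sections are nonzero.

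\begin{lemma}\label{taylor}
$H^0(\OO_\fZ(m))=R_m$ for all $m\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $s\in H^0(\OO_\fZ(m))$. If $m<0$, a high power of $s$ vanishes by Lemma
\ref{count}, applied to the direct image of $\OO_\fZ$. Hence $s=0$.

Let $m\geq0$. The divided derivatives
$D^\beta=\frac1{\beta!}(\partial/\partial T)^\beta$ are differential operators
$\OO(m)\to\OO(m-|\beta|)$ on $\PP^n$, in any characteristic. They act on $\fZ$,
since $\fZ$ is locally the completion of an \'etale $\PP^n$-scheme, and
differential operators extend uniquely to \'etale schemes and to completions. By
the first paragraph, $D^\beta s=0$ for $|\beta|>m$. Take a closed point of $\fZ$,
which we may suppose to lie over $(1:0:\dots:0)$. The Taylor series of $s/T_0^m$
there, in the coordinates $T_i/T_0$, is then a polynomial of degree $\leq m$. So
$s$ has the same Taylor series as a form of degree $m$, and equals that form.
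\end{proof}

\begin{prop}\label{formal}
Every line bundle $L$ on $\fX$ is isomorphic to some $\OO_\fX(m)$.
\end{prop}

\begin{proof}
By the two lemmas, the graded $R$-modules $M=\bigoplus H^0(L(m))$ and
$M'=\bigoplus H^0(L^{-1}(m))$ are nonzero and vanish in low degrees. Choose
nonzero homogeneous $s\in M$ and $s'\in M'$ of least degrees $u$ and $u'$.

Let $s_1\in M$ be homogeneous and nonzero. Both $s_1s'$ and $ss'$ lie in $R$, so
$bs_1=as$ for coprime forms $a,b$. Since $\OO_\fX$ is flat over $\OO_{\PP^n}$,
the form $a$ is a nonzerodivisor modulo $b$ on $\fX$. Thus $s/b\in M$, and $b$ is
constant by minimality of $u$. This proves $M=Rs$, and likewise $M'=Rs'$. Now
Lemma \ref{count} gives
$$\dim R_{m-u}+\dim R_{m-u'}=2\dim R_m+O(m^{n-2}),$$
which forces $u+u'=0$. So $ss'$ is a nonzero constant, and $s$ trivializes $L(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
i) A connected \'etale cover of degree $\gamma$ extends uniquely to every $Y_j$,
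hence to a cover $\fZ\to\fX$. The two lemmas give
$\dim R_m=\gamma\dim R_m+O(m^{n-1})$, so $\gamma=1$.

iv) The map $\alpha$ is injective because $\OO_Y(1)$ is ample. Suppose that
$L^{\otimes s}\cong\OO_Y(m)$. On a suitable affine cover, choose transition
functions $g_{ij}$ of $L$ and $h_{ij}$ of $\OO_\fX(m)$ with $g_{ij}^s=h_{ij}|Y$.
By Hensel's lemma $g_{ij}$ lifts uniquely to an $s$-th root of $h_{ij}$, and by
uniqueness these roots form a cocycle. So $L$ extends to $\fX$, and lies in the
image of $\alpha$ by Proposition \ref{formal}.

v) This follows at once from iv).

ii), iii) Here $\underline{\Pic}^0_Y$ is an abelian variety of dimension
$h^1(\OO_Y)$. By iv) it has no point of prime order $\ell\neq p$, so it is zero.

vi) Since $d\geq3$, the obstruction groups $H^2(\mathscr J^j/\mathscr J^{j+1})$
vanish, and line bundles on $Y_0$ extend to $\fX$. By Proposition \ref{formal},
a line bundle on $Y$ is therefore in the image of $\alpha$ as soon as it extends
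to $Y_0$. Let $\mathscr N$ be the nilradical of $\OO_{Y_0}$.

If $p=0$, the obstruction to extending lies in
$H^2(1+\mathscr N)\cong H^2(\mathscr N)\cong H^1(\OO_Y)$, by the logarithm and
Fact \ref{ci}. So $\alpha$ is onto if $H^1(\OO_Y)=0$. Otherwise $\Pic^0(Y)\neq0$
by Fact \ref{pic}, and $\alpha$ is not onto.

If $p>0$, take a power $q$ of $p$ with $\mathscr N^q=0$. The $q$-th power map of
$\OO_Y^*$ factors through $\OO_{Y_0}^*$, so $q$ kills $\Coker(\alpha)$. For
nonsingular $Y$ the group $\Pic^0(Y)$ is divisible. Hence $\Coker(\alpha)$ is a
quotient of the finitely generated group $\Pic(Y)/\Pic^0(Y)$, and is a finite
$p$-group.
\end{proof}

\section{An example of a nonnormal set-theoretic complete intersection}

Let $p=0$. We construct an irreducible threefold $Y\subset\PP^7$, cut out by four
equations, with $H^1(\OO_Y)\neq0$. For this $Y$ the map $\alpha$ is not
surjective, so the condition in Theorem \ref{one}, vi) cannot be dropped. The
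example is not used elsewhere.

\medskip

\noindent{\bf A curve on a Kummer surface.} Let $V\subset\PP^3$ be a Kummer
quartic, and let $\nu\colon A\to V$ be its double cover by an abelian surface.
Write $\nu_*\OO_A=\OO_V\oplus\mathscr T$. The sheaf $\mathscr T$ is reflexive, it
is invertible with trivial square away from the nodes, and $h^1(\mathscr T)=2$.

Take a general $s\in H^0(\mathscr T(m))$ with $m\gg0$. Then $s^2$ is the
restriction of a form, so its reduced zero locus $C\subset V$ is cut out in
$\PP^3$ by two equations. By Bertini's theorem $C$ is irreducible and is the
divisor of $s$ away from the nodes. By reflexivity, the ideal sheaf of $C$ in $V$
is isomorphic to $\mathscr T(-m)$. As $H^1(\mathscr T)\neq0=H^1(\OO_V(m))$, the
map $H^0(\OO_V(m))\to H^0(\OO_C(m))$ is not onto. Thus the homogeneous coordinate
ring $\Gamma$ of $C$ has depth $1$.

\medskip

\noindent{\bf The threefold.} The domain $\Gamma\otimes_k\Gamma$ has dimension $4$
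and depth $2$. Its quotient $B$ by a general linear form has dimension $3$ and
depth $1$, and $\Proj B$ is integral by Bertini's theorem. So $B$ is a domain, and
its local cohomology $H^1_{\mathfrak m}(B)$ at the irrelevant ideal is nonzero and
concentrated in positive degrees. The cone $Y=\Proj B[w]\subset\PP^7$ is cut out
by the four equations coming from the two copies of $C$, and
$$H^1(\OO_Y)=H^2_{(\mathfrak m,w)}(B[w])_0
=\bigoplus_{j\geq1}H^1_{\mathfrak m}(B)_j\,w^{-j}\neq0.$$

\section{The arithmetic rank of scrolls}

Use the $N+1$ coordinates $X_{i,j}$, where $1\leq i\leq d$ and $0\leq j\leq n_i$.
The affine cone $\widehat S$ over $S$ consists of the points
$X_{i,j}=a_it^{n_i-j}u^j$ with $a_i,t,u\in k$. Extracting roots of the $a_i$, we
can also describe it as the set of points
\begin{equation}\label{param}
X_{i,j}=t_i^{n_i-j}u_i^j
\end{equation}
for which the vectors $v_i=(t_i,u_i)$ span a space of dimension $\leq1$.

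\begin{proof}[Proof of Theorem \ref{two}]
As $S$ has codimension $N-d$, only the equality $\ara(S)=N-2$ needs proof.

\medskip

\noindent{\em Step $1$. $\ara(S)\leq N-2$.}

\medskip

Call $(x_0,\dots,x_j)$ {\em geometric} if it has the form
$(t^j,t^{j-1}u,\dots,u^j)$. This means that it is a geometric progression with
$x_0\neq0$, or that $x_0=\dots=x_{j-1}=0$. Every pair $(x_0,x_1)$ is geometric.
For a geometric vector as above, the binomial theorem gives
$$F_j:=\sum_{l=0}^j(-1)^l\binom jl x_l\,x_j^l\,x_{j+1}^{j-l}
=(tx_{j+1}-u^{j+1})^j.$$
Whether $t\neq0$ or $t=0$, this vanishes exactly when $(x_0,\dots,x_{j+1})$ is
geometric. So the forms $F_1,\dots,F_{n_i-1}$, written in each of the $d$ blocks
of variables, cut out the set of points \eqref{param} with arbitrary $v_i$.

Let $M$ be a positive common multiple of the numbers $n_i+n_j$, and put
$m_{ij}=Mn_in_j/(n_i+n_j)$. The polynomial $\det(v_i,v_j)^{m_{ij}}$ is homogeneous
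in each of $v_i$ and $v_j$, of a degree divisible by $n_i$ and by $n_j$. It is
therefore the value at \eqref{param} of a form $B_{ij}$ of degree
$m_{ij}/n_i+m_{ij}/n_j=M$. Put
$$G_s=\sum_{i<j,\ i+j=s}B_{ij},\qquad 3\leq s\leq 2d-1.$$
These forms vanish on $\widehat S$. Conversely, suppose that the $v_i$ span $k^2$.
Let $a$ be the first index with $v_a\neq0$, and $b$ the first with
$v_b\notin kv_a$. Any other pair $i<j$ with $i+j=a+b$ has $i<a$ or $j<b$, and so
$\det(v_i,v_j)=0$. Hence $G_{a+b}=\det(v_a,v_b)^{m_{ab}}\neq0$ at this point. We
have cut out $S$ by $\sum(n_i-1)+2d-3=N-2$ forms.

\medskip

\noindent{\em Step $2$. $\ara(S)\geq N-2$.}

\medskip

Suppose that $\widehat S$ is the zero set of $r\leq N-3$ polynomials. Let $W$ be
a complete discrete valuation ring of characteristic zero with residue field $k$
and uniformizer $\pi$: take $k[[\pi]]$ if $p=0$, and the Witt vectors if $p>0$.
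Put $K=W[1/\pi]$. Lift the polynomials arbitrarily to $f_1,\dots,f_r\in W[X]$, and
introduce new variables $Z_1,\dots,Z_r$. For a nonempty set $\sigma$ of variables
$X_{i,j}$, let $A_\sigma$ be the $\pi$-adic completion of
$W[X,Z][x^{-1}:x\in\sigma]$, and put
$$Q_\sigma=A_\sigma/(f_1-\pi Z_1,\dots,f_r-\pi Z_r),\qquad
\Lambda_\sigma=Q_\sigma[1/\pi].$$
Write $x_i=X_{i,0}$ and $y_i=X_{i,n_i}$. Call $x_1,\dots,x_d$ the {\em initial}
variables, and list them first, followed by the others in lexicographic order.
Form the \v Cech complex $C^q(\Lambda)=\bigoplus_{|\sigma|=q+1}\Lambda_\sigma$,
with differential $\delta$. We show that all its $2$-cocycles are coboundaries,
and then exhibit one which is not.

\medskip

\noindent{\em (a) The complex $C^\bullet(\Lambda)$ is exact in degree $2$.}
Before completion, $C^\bullet(A)$ is the complex used to compute the cohomology of
$\PP^N$ (\cite{Ha2}, III.5.1). It is a direct sum, indexed by Laurent monomials,
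of complexes of finite free $W$-modules, and is exact in degrees $0<q<N$. In each
summand, a cocycle of such a degree which is divisible by $\pi^m$ is the coboundary
of a cochain divisible by $\pi^m$. So exactness survives completion.

The sequence $f_l-\pi Z_l$ is part of a system of coordinates of $K[X,Z]$, and
each $A_\sigma[1/\pi]$ is flat over $K[X,Z]$. Thus each member of the sequence is
a nonzerodivisor on $A_\sigma[1/\pi]$ modulo the preceding ones. By the long exact
cohomology sequence, dividing by one member lowers the upper end of the range of
exactness by at most one. Hence $C^\bullet(\Lambda)$ is exact for $0<q<N-r$, and
$N-r\geq3$.

\medskip

\noindent{\em (b) The cocycle.} Let $U_\sigma$ be the set of $z\in Q_\sigma$ such
that $z-1$ is nilpotent modulo $\pi$. The ring $Q_\sigma$ is noetherian and
$\pi$-adically complete, so $U_\sigma$ is a group of units. A positive integer $m$
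has valuation $O(\log m)$ in $W$, so the series $\log z=-\sum_{m\geq1}(1-z)^m/m$
converges in $\Lambda_\sigma$. It defines homomorphisms
$U_\sigma\to\Lambda_\sigma$, compatible with enlarging $\sigma$.

Put $\lambda_i=X_{i,1}/X_{i,0}$. For variables $v<w$ define
$$g_{vw}=\begin{cases}\lambda_i&\text{if $v=x_i$ and $w$ is not initial,}\\
1&\text{otherwise.}\end{cases}$$
On $\widehat S$ all the ratios $X_{l,j}:X_{l,j-1}$ agree. By the Nullstellensatz,
if $w=X_{l,j}$ with $j\geq1$, then $\lambda_iX_{l,j-1}/w\in U_{\{x_i,w\}}$. So $g$
is a cochain of units. Its multiplicative coboundary equals $\lambda_j/\lambda_i$
on the triples $x_i<x_j<w$ with $w$ not initial, and equals $1$ on all other
triples. These values lie in the groups $U_\sigma$, again by the Nullstellensatz.

Thus $\log\delta g$ is a $2$-cocycle, and by (a) it equals $\delta c$ for some
$c\in C^1(\Lambda)$. Subtract its value on $(x_1,y_1,y_2)$ from its value on
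$(x_1,x_2,y_2)$. The term $c_{x_1y_2}$ cancels, and with
$\tau=\{x_1,x_2,y_1,y_2\}$ we obtain
\begin{equation}\label{square}
\log(\lambda_2/\lambda_1)=c_{x_1x_2}+c_{x_2y_2}-c_{y_1y_2}-c_{x_1y_1}
\qquad\text{in }\Lambda_\tau.
\end{equation}

\medskip

\noindent{\em (c) The contradiction.} Let $P$ be the $\pi$-adic completion of
$W[a^{\pm1},b^{\pm1},t^{\pm1},\varepsilon]/(\varepsilon^2)$. Substitute
$$\psi(X_{1,j})=at^j,\qquad\psi(X_{2,j})=bt^j(1+\pi\varepsilon)^j,\qquad
\psi(X_{i,j})=0\quad(i\geq3).$$
Modulo $\pi$ this parametrizes part of $\widehat S$, so $\psi(f_l)\in\pi P$.
Setting $\psi(Z_l)=\psi(f_l)/\pi$ gives a continuous homomorphism
$\psi\colon\Lambda_\tau\to P[1/\pi]$. Let $\rho(z)\in K$ be the coefficient of
$\varepsilon a^0b^0t^0$ in $\psi(z)$. Then $\rho$ is continuous and $K$-linear.
Since $\psi(\lambda_2/\lambda_1)=1+\pi\varepsilon$, it takes the value $\pi$ on
the left side of \eqref{square}.

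Let $\mu=\prod X_{i,j}^{e_{ij}}$ be a Laurent monomial with denominators in $\tau$
and $\rho(\mu)\neq0$. Then $\mu$ involves only the first two blocks, it has degree
$0$ in each, and the weights $w_i=\sum_jje_{ij}$ satisfy $w_1=-w_2\neq0$. If
$w_i<0$, then $y_i$ occurs in the denominator. If $w_i>0$, then $x_i$ does,
because $w_i=\sum_j(j-n_i)e_{ij}$. So the denominator of $\mu$ is divisible by
$x_1y_2$ or by $x_2y_1$.

Neither of these pairs is among the four pairs $\sigma$ in \eqref{square}. For
each of those four, $\rho$ therefore kills all Laurent monomials in $X$ with
denominators in $\sigma$. Their $K$-span is dense in $\Lambda_\sigma$, because
$Z_l=f_l/\pi$ there. So $\rho$ vanishes on the right side of \eqref{square}. This
gives $\pi=0$, which is absurd.
\end{proof}

\begin{rem}
On $S$ the units $g_{vw}$ are the transition functions of the line bundle of a
fibre of $S\to\PP^1$, or of its dual. The cocycle $\log\delta g$ obstructs the
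extension of this bundle to a neighbourhood of $S$, and $\psi$ detects it by
moving the parameter on the second directrix infinitesimally away from that on the
first. Step 2 does not assume the equations to be homogeneous, so the affine cone
$\widehat S$ also has arithmetic rank $N-2$.
\end{rem}

\end{document}
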